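\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\Nm}{\mathrm{Nm}}

\begin{document}

\title{A short proof of Pasten's bounds for Thue--Mahler and Mordell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11D59; Secondary: 11J86, 11D25}
\keywords{Thue--Mahler equations, Mordell's equation, linear forms in logarithms, regulators}

\begin{abstract}
Pasten recently proved an effective bound for cubic Thue--Mahler equations that is essentially linear in the $S$-regulator. We give a short proof of his theorem in its full strength. A solution determines a cubic integer of trace zero, and a single sum over places bounds the height of the ratio of two of its conjugates. Apart from standard facts on number fields, the proof uses only Minkowski's second theorem and the inequalities of Matveev and Yu. The same estimate gives Pasten's bound $\log\max\{|x|,|y|\}\ll_\epsilon |k|^{1/2+\epsilon}$ for $y^2=x^3+k$ without the reduction theory of cubic forms.
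\end{abstract}

\maketitle

\section{Introduction}

In \cite{Pasten}, Pasten lowered the exponent of the regulator in the effective bounds for cubic Thue--Mahler equations from two to one, up to a logarithmic factor. The purpose of this note is to give a simpler proof of that theorem. We first recall its most concrete consequence, and then the theorem itself.

\subsection{Mordell's equation}
Baker \cite{Baker} bounded the integer solutions of $y^2=x^3+k$ effectively in 1968, and five years later Stark \cite{Stark} reached $\log\max\{|x|,|y|\}\ll_\epsilon|k|^{1+\epsilon}$. Von K\"anel \cite{vonKanel} showed that $|k|$ can essentially be replaced by its divisor
$$
\underline{k}=\prod_{p\mid k}p^{\min\{2,v_p(k)\}}.
$$
Pasten halved the exponent in both results \cite[Theorem 1.3]{Pasten}.

\begin{theorem}[Pasten's bound for Mordell's equation]\label{ThmMordell}
If $x,y\in\Z$ and $k=y^2-x^3$ is not zero, then
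$$
\log\max\{|x|,|y|\}\ll \underline{k}^{1/2}(\log(2\underline{k}))^2\log(2|k|)\log\big(\underline{k}\log(3|k|)\big),
$$
with an effective absolute constant.
\end{theorem}

\subsection{Thue--Mahler equations}
The following data are used throughout. We are given a cubic field $K$ with Galois closure $L$, and distinct primes $p_1,\dots,p_r$ with $r\ge0$. The places of $K$ over $\infty,p_1,\dots,p_r$ form a set $S$ of cardinality $s$, and $R_S$ is the $S$-regulator. The largest norm of a prime ideal of $L$ dividing $p_1\cdots p_r$ is called $P_+$, with the convention $P_+=2$ when $r=0$.

The main theorem of \cite{Pasten}, numbered 1.7 there, reads as follows.

\begin{theorem}[Pasten's bound for cubic Thue--Mahler equations]\label{ThmMain}
Suppose that $K$ is generated by a root of $F(U,1)$, where $F\in\Z[U,V]$ is an irreducible cubic form. Put $D=|\mathrm{disc}(F)|$ and denote by $H$ the largest absolute value of a coefficient of $F$. Suppose that $x,y$ are coprime integers with $F(x,y)=wm$, where $w,m$ are non-zero integers, every prime factor of $w$ is among the $p_i$, and no $p_i$ divides $m$. Then
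$$
\log\max\{|x|,|y|\}\ll \log H+(cs)^{2s}\frac{P_+}{\log P_+}R_S\log(2|m|D)\log\big(2+P_+R_S\log(2|m|D)\big).
$$
Both $c$ and the implied constant are absolute and effectively computable.
\end{theorem}

Earlier bounds, such as those in \cite{BGThue,GyoryYu}, contain a second regulator as a factor. We derive both theorems from one estimate, in which no binary form appears.

\begin{proposition}[Integers of trace zero]\label{PropTrace}
Let $\omega\in O_K$ be non-zero, and suppose that its conjugates $\omega_1=\omega,\omega_2,\omega_3$ have sum $0$. Let $q$ be the largest divisor of $\Norm(\omega)$ coprime to $p_1\cdots p_r$. Then, for an effective absolute constant $c$,
$$
h(\omega_1/\omega_2)\le (cs)^{2s}\frac{P_+}{\log P_+}R_S\log(2q)\log(2+h(\omega)).
$$
\end{proposition}

\subsection{About the proofs}
The idea that saves a regulator is Pasten's, and we keep it. Following Okazaki \cite{Okazaki}, he adjoins to the $S$-units an element $\omega$ attached to the solution, and he applies the geometry of numbers to the whole group so obtained. Our $\omega$ is a rational multiple of the reciprocal of his. It is read off from Siegel's identity with no change of variables. The simplification comes from two further changes.

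The first is to discard the primes outside $S$ when taking logarithms. Each element of the enlarged group is an $S$-integer or the inverse of one, so the places in $S$ already control its height, and the group maps onto a \emph{full} lattice in $\R^S$. One determinant and Minkowski's theorem then replace the exterior product computation and the theorem of Akhtari and Vaaler \cite{AkhtariVaaler} used in \cite[Lemma 2.5]{Pasten}. We take a basis of this lattice, so there is no subgroup of finite index, no auxiliary power, and no exceptional case for roots of unity. Cramer's rule bounds the exponents of $\omega$ in this basis. Hence the inequalities of Matveev and Yu apply directly, and the approximation theorem for finitely generated groups \cite[Theorem 4.2.1]{EvertseGyory} is not needed.

The second is to estimate the height of $\omega_1/\omega_2$, rather than to show that $x/y$ is close to a root of $F(U,1)$. This ratio is a M\"obius transform of $x/y$, so its height controls the solution. In particular we never have to bound $w$. This removes the $p$-adic analysis of the exponents in $w$ and the Archimedean approximation argument \cite[Sections 3.4 and 3.5]{Pasten}, together with their case distinctions and their relabelings of the roots.

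The tools themselves are classical. Reduced bases and Cramer's rule are used in this way for $S$-units by Bugeaud and Gy\H{o}ry \cite{BGUnit}, and treating all places alike is customary for unit equations, see \cite{GyoryYu} and \cite[Chapter 4]{EvertseGyory}. For Mordell's equation we use the cubic polynomial from the work of Baker and Stark, but we recover $x$ from the formula for the $j$-invariant of a Legendre curve, instead of reducing the form and evaluating its covariants. No result of \cite{Pasten} is assumed.

Much stronger bounds would follow from an effective form of the $abc$ conjecture. A proof of that conjecture by OpenAI is quoted in \cite[Section 5]{H10}; we have not examined it, and nothing here depends on it.

\subsection{Notation}
All implied constants, and the constants $c_1,c_2,\ldots\ge1$, are absolute and effective. A factor $O(1)^s$, such as a fixed power of $s$, can be absorbed in $(c_is)^{2s}$ by increasing $c_i$, and we do this without comment.

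For a place $v$ of a number field $E$, we let $\|\alpha\|_v$ be $|\sigma\alpha|$, $|\sigma\alpha|^2$ or $\Norm(\pfrak)^{-\mathrm{ord}_\pfrak(\alpha)}$, according as $v$ is given by a real embedding $\sigma$, a non-real embedding $\sigma$, or a prime ideal $\pfrak$. We put $\Nm(v)=2$ in the first two cases and $\Nm(v)=\Norm(\pfrak)$ in the third. With $\log^+t=\max\{0,\log t\}$, the height of $\alpha\in E^\times$ is given by
$$
[E:\Q]\,h(\alpha)=\sum_v\log^+\|\alpha\|_v=\frac12\sum_v\big|\log\|\alpha\|_v\big|.
$$
It is invariant under inversion and conjugation, and it satisfies $h(\alpha\beta)\le h(\alpha)+h(\beta)$ and $h(\alpha+\beta)\le h(\alpha)+h(\beta)+\log2$. For a real vector $e$, the sum of the absolute values of its coordinates is written $|e|_1$.

\section{Preliminaries}

\subsection{Number field bounds}
We need two standard lower bounds, uniform in the cubic field $K$:
\begin{equation}\label{EqLower}
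R_S\gg1,\qquad\text{and}\qquad h(\xi)\gg1\quad\text{for }\xi\in K^\times\smallsetminus\{\pm1\}.
\end{equation}
For the first, the regulator $R$ of $K$ is at least $0.2$, and $R_S\ge R\prod_{\pfrak\in S}\log\Norm(\pfrak)$, see \cite[Section 3.3]{BEG}; at most three prime ideals have norm $2$. The second follows from the theorems of Northcott and Kronecker, since the only roots of unity in $K$ are $\pm1$. An explicit constant is given in \cite{Voutier}.

\subsection{Linear forms in logarithms}
The theorems of Matveev \cite{Matveev} and Yu \cite{Yu} are stated together in \cite[Proposition 3.10]{BEG}. For our field $L$, whose degree is at most $6$, that statement gives the following.

\begin{theorem}[Matveev, Yu]\label{ThmMY}
Let $n\ge2$, let $\alpha_1,\dots,\alpha_n\in L^\times$ and $b_1,\dots,b_n\in\Z$, and put $B=\max\{3,|b_1|,\dots,|b_n|\}$. If $\eta=\alpha_1^{b_1}\cdots\alpha_n^{b_n}-1$ is not zero, then at every place $v$ of $L$
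$$
-\log\|\eta\|_v\le c_1^n\,\frac{\Nm(v)}{\log\Nm(v)}\,(\log B)\prod_{i=1}^n\max\{1,h(\alpha_i)\}.
$$
\end{theorem}

The $\alpha_i$ need not be multiplicatively independent, nor units at $v$.

\subsection{Small generators}
The next lemma combines Minkowski's second theorem with a remark of Mahler and Weyl, see \cite[Chapters V and VIII]{Cassels}.

\begin{lemma}[Reduced bases]\label{LemmaBasis}
A lattice $\Lambda\subset\R^s$ of covolume $\Delta$ has a basis $e_1,\dots,e_s$ with $\prod_j|e_j|_1\le(s!)^2\Delta$.
\end{lemma}

\begin{proof}
The unit ball of $|\cdot|_1$ has volume $2^s/s!$. By Minkowski's second theorem there are linearly independent $u_1,\dots,u_s\in\Lambda$, of non-decreasing norms, with $\prod_j|u_j|_1\le s!\,\Delta$. Let $\Lambda_j=\Lambda\cap(\R u_1+\dots+\R u_j)$, and let $e_j=t_1u_1+\dots+t_ju_j$ generate the infinite cyclic group $\Lambda_j/\Lambda_{j-1}$. We have $|t_j|\le1$ because $u_j\in\Lambda_j$, and we can reduce the other $t_i$ modulo $1$. The $e_j$ then form a basis with $|e_j|_1\le j|u_j|_1$.
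\end{proof}

\begin{lemma}[Factorization into small elements]\label{LemmaFactor}
Let $\alpha\in O_K$, and suppose that $N=\prod_{v\in S}\|\alpha\|_v$ is greater than $1$. Then $\alpha=\pm\xi_1^{b_1}\cdots\xi_s^{b_s}$ for some $\xi_i\in K^\times$ and $b_i\in\Z$ with
$$
\prod_{i=1}^s\max\{1,h(\xi_i)\}\le(c_2s)^{2s}R_S\log N\qquad\text{and}\qquad |b_i|\ll s^{2s}h(\alpha).
$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by $\alpha$ and the $S$-units, and define $\lambda:\Gamma\to\R^S$ by $\lambda(\xi)=(\log\|\xi\|_v)_{v\in S}$. For $\xi\in\Gamma$, one of $\xi,\xi^{-1}$ is an $S$-integer, and only places in $S$ contribute to its height. The two formulas for the height therefore give
\begin{equation}\label{EqCompare}
3h(\xi)\le|\lambda(\xi)|_1\le6h(\xi).
\end{equation}
In particular $\ker\lambda=\{\pm1\}$.

Consider the square matrix whose columns are the images of $s-1$ fundamental $S$-units and of $\alpha$. The sum of its rows is $(0,\dots,0,\log N)$. Replacing the last row by this sum, we see from the definition of $R_S$ that the determinant is $\pm R_S\log N$. Thus $\lambda(\Gamma)$ is a lattice in $\R^S$ of covolume $\Delta=R_S\log N$.

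Let $e_i=\lambda(\xi_i)$, for $1\le i\le s$, be the basis given by Lemma \ref{LemmaBasis}. By \eqref{EqLower} and \eqref{EqCompare} we have $\max\{1,h(\xi_i)\}\ll|e_i|_1$, which proves the first estimate. Write $\lambda(\alpha)=\sum_ib_ie_i$, so that $\alpha=\pm\prod_i\xi_i^{b_i}$. Cramer's rule and Hadamard's inequality give
$$
|b_i|\le\frac{|\lambda(\alpha)|_1}{\Delta}\prod_{j\ne i}|e_j|_1\le(s!)^2\,\frac{|\lambda(\alpha)|_1}{|e_i|_1}\ll s^{2s}h(\alpha),
$$
which is the second.
\end{proof}

\section{Thue--Mahler equations}

We first prove Proposition \ref{PropTrace}, and then deduce Theorem \ref{ThmMain}.

\subsection{Integers of trace zero}
By the product formula, the number $q$ in Proposition \ref{PropTrace} is
$$
q=\prod_{v\notin S}\|\omega\|_v^{-1}=\prod_{v\in S}\|\omega\|_v.
$$
Since $r<s$, Bertrand's postulate provides a prime $\ell\le2^s$ different from all the $p_i$. Apply Lemma \ref{LemmaFactor} to $\alpha=\ell\omega$. The factor $\ell$ serves only to ensure that $N=\ell^3q>1$, and we have
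$$
\log N\le3s\log(2q),\qquad h(\alpha)\le s+h(\omega).
$$
Let $\sigma_1,\sigma_2,\sigma_3:K\to L$ be the embeddings, with $\sigma_j(\omega)=\omega_j$. Put $\gamma_i=\sigma_3(\xi_i)/\sigma_2(\xi_i)$, so that $h(\gamma_i)\le2h(\xi_i)$. As the trace of $\omega$ vanishes, the non-zero number $\eta=\omega_1/\omega_2$ satisfies
$$
\eta=-\frac{\omega_3}{\omega_2}-1=(-1)\,\gamma_1^{b_1}\cdots\gamma_s^{b_s}-1.
$$

Let $T$ be the set of places of $L$ over $S$. It has at most $2s$ elements, and $\Nm(v)/\log\Nm(v)\le 2P_+/\log P_+$ for each of them. Theorem \ref{ThmMY} applies with $n=s+1$ and $\log B\ll s^2\log(2+h(\omega))$. For $v\in T$ it gives
$$
\log^+\|\eta^{-1}\|_v\le M,\qquad\text{where}\quad M=(c_3s)^{2s}\frac{P_+}{\log P_+}R_S\log(2q)\log(2+h(\omega)).
$$
For $v\notin T$, the integrality of $\omega_1$ and $\omega_2$ gives $\log^+\|\eta^{-1}\|_v\le-\log\|\omega_1\|_v$, and these bounds add up to $[L:K]\log q$. Summing over all places of $L$, we find
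$$
[L:\Q]\,h(\eta)\le2sM+2\log q.
$$
Since $\log q\ll M$ by \eqref{EqLower}, this proves Proposition \ref{PropTrace}. \qed

\subsection{The integer attached to a solution}
Let $F$ be as in Theorem \ref{ThmMain}. Write $F=a\prod_{i=1}^3(U-\rho_iV)$ with $K=\Q(\rho_1)$, read indices modulo $3$, and put
$$
\delta=a^2(\rho_1-\rho_2)(\rho_1-\rho_3)(\rho_2-\rho_3),\qquad\text{so that}\quad\delta^2=\mathrm{disc}(F)=\pm D.
$$

\begin{lemma}[Siegel's identity]\label{LemmaSiegel}
For $x,y\in\Z$, the three numbers
$$
\omega_i=\delta a(\rho_{i+1}-\rho_{i+2})(x-\rho_iy)
$$
are the conjugates of an element $\omega=\omega_1$ of $O_K$ with trace $0$ and norm $-D^2F(x,y)$.
\end{lemma}

\begin{proof}
With $f(U)=F(U,1)$ we have $\omega_i=\delta^2(x-\rho_iy)/f'(\rho_i)$, so $\omega_1$ lies in $K$ and the $\omega_i$ are its conjugates. Their sum is $0$ and their product is $-\delta^4F(x,y)$, directly from the definition. Finally, a root of an integer polynomial times the leading coefficient is an algebraic integer. Applied to $F(U,1)$ and $F(1,V)$, this shows that $a\rho_i$ and $a\rho_{i+1}\rho_{i+2}=-F(0,1)/\rho_i$ are algebraic integers for every $i$. So is $\delta$, and hence so is $\omega$.
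\end{proof}

\subsection{From Proposition \ref{PropTrace} to Theorem \ref{ThmMain}}
Let $(x,y)$ be as in the theorem. We may assume $y\ne0$, since otherwise $x=\pm1$. Put $X=\max\{|x|,|y|\}$ and $Z=\log(2HX)$, and take $\omega$ from Lemma \ref{LemmaSiegel}. Its norm is $-D^2wm\neq0$, so $q\le|m|D^2$. Since $a$ and the $\rho_i$ have height $O(\log(2H))$, we also have $h(\omega)\ll Z$.

The solution is recovered from $\eta=\omega_1/\omega_2$ by
$$
\frac xy=\rho_2+\frac{\rho_2-\rho_1}{t-1},\qquad\text{where}\quad t=\frac{x-\rho_1y}{x-\rho_2y}=\frac{\rho_3-\rho_1}{\rho_2-\rho_3}\,\eta.
$$
As $x$ and $y$ are coprime, it follows that $\log X=h(x/y)\le h(\eta)+O(\log(2H))$. Proposition \ref{PropTrace} now yields
$$
Z\le c_4\log(2H)+A\log(2+Z),\qquad\text{where}\quad A=(c_5s)^{2s}\frac{P_+}{\log P_+}R_S\log(2|m|D).
$$
By \eqref{EqLower} we can take $c_5$ so large that $A\ge1$.

For any $A\ge1$ and $Z\ge0$, the inequality $\log u\le u-1$ at $u=(2+Z)/(2A)$ gives
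\begin{equation}\label{EqAbsorb}
A\log(2+Z)\le Z/2+A\log(2A).
\end{equation}
Therefore $\log X\le Z\ll\log H+A\log(2A)$. Since
$$
\log(2A)\ll s^2\log\big(2+P_+R_S\log(2|m|D)\big),
$$
the proof of Theorem \ref{ThmMain} is complete. \qed

\section{From trace zero to Mordell}

Here we prove Theorem \ref{ThmMordell}. Put $Z=\log(2\max\{|x|,|y|\})$. The polynomial $g(U)=U^3-3xU+2y$ has discriminant $-108k$.

If $g$ is reducible, it has a root $n\in\Z$, and eliminating $y$ gives $4k=(n^2-x)^2(n^2-4x)$. The integers $n^2-x$ and $n^2-4x$ thus divide $4k$, and they differ by $3x$. Hence $3|x|\le8|k|$ and $Z\ll\log(2|k|)$, which is enough.

Now let $g$ be irreducible, with roots $\rho_1,\rho_2,\rho_3$, and let $K=\Q(\rho_1)$. The absolute value $D_K$ of the discriminant of $K$ divides $108k$. Its exponent at a prime $p\ge5$ is at most $2$, because ramification there is tame, and its exponents at $2$ and $3$ are at most $6$ \cite[Lemma 3.2]{BEG}. So $D_K\ll\underline{k}$. Landau's bound $R\ll D_K^{1/2}(\log D_K)^2$ for the regulator, see \cite[Lemma 3.5]{BEG}, then gives
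$$
R\ll\underline{k}^{1/2}(\log(2\underline{k}))^2.
$$

Apply Lemma \ref{LemmaSiegel} to the form $V^3g(U/V)$ at the point $(1,0)$. We obtain $\omega\in O_K$ of trace $0$ and norm $-(108k)^2$, with $h(\omega)\ll Z$. Its conjugates are $\omega_i=\delta d_i$, where $d_i=\rho_{i+1}-\rho_{i+2}$. Since $d_1^2+d_1d_2+d_2^2=9x$ and $d_1^2d_2^2(d_1+d_2)^2=-108k$, the ratio $\eta=\omega_1/\omega_2=d_1/d_2$ satisfies
$$
\frac{(\eta^2+\eta+1)^3}{\eta^2(\eta+1)^2}=-\frac{27x^3}{4k}.
$$
Together with $y^2=x^3+k$, this shows that $Z\ll h(\eta)+\log(2|k|)$. By Proposition \ref{PropTrace} with $r=0$, where $s\le3$ and $R_S=R$, we get
$$
Z\le A\log(2+Z),\qquad\text{with}\quad A=c_6\,\underline{k}^{1/2}(\log(2\underline{k}))^2\log(2|k|)\ge1.
$$
Now \eqref{EqAbsorb} gives $Z\le2A\log(2A)$. As $\log(2A)\ll\log\big(\underline{k}\log(3|k|)\big)$, Theorem \ref{ThmMordell} follows. \qed

\end{document}
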